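# The Sample Complexity of Learning Markov Equilibria Online

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many episodes are needed to learn an equilibrium of an unknown Markov game with horizon $H$, $S$ states and at most $A$ actions per player? For Markov coarse correlated equilibria, the best known bounds were $\Omega(H^3SA/\epsilon^2)$ and $\tilde O(H^6S^2A/\epsilon^2)$. We show that, with polynomially many players and inverse-polynomial accuracy, the answer is $\tilde\Theta(H^4S^2A/\epsilon^2)$. Thus the single-agent rate is unattainable, and the quadratic dependence on $S$ is necessary. We also learn history-dependent equilibria, including Nash equilibria of two-player zero-sum games, in $\tilde O(H^4SA/\epsilon^2)$ episodes. This improves V-learning by a factor $H$ and shows that Markov equilibria are strictly harder to learn.

## 1. Introduction

Ma [12] shows that optimistic policy dynamics find Nash equilibria of zero-sum networked separable Markov games when the model is known. That paper asks what can be done with unknown transitions, sampled feedback and richer interactions. We study the statistical side of this question for arbitrary finite-horizon Markov games.

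**Setting.** There are $N$ players, a set $\mathcal S$ of $S$ states, and a fixed initial state $s_1$. Player $i$ has $A_i\le A$ actions, and $\mathcal A$ is the set of joint actions. At step $h\in[H]$, the reward vector $r_h\in[0,1]^N$ and the next state are drawn from an unknown law depending on $h$, the state and the joint action. A learner controls all players, plays episodes starting from $s_1$, and then outputs a joint policy $\pi$.

The policy is *Markov* if it draws the joint action at step $h$ afresh from a distribution $\pi_h(s_h)$ on $\mathcal A$. It is an *$\epsilon$-coarse correlated equilibrium* ($\epsilon$-CCE) if no player gains more than $\epsilon$ in expected total reward by deviating. A deviator may use the history of play, but does not see the policy's random draws. Throughout, $\epsilon\in(0,1]$, and $\tilde O$ hides powers of $\log(NHSA/(\epsilon\delta))$, where $\delta$ is the failure probability.

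**Previous results.**

- *Markov CCE.* Daskalakis, Golowich and Zhang [4] gave the first bound polynomial in $A$ rather than $|\mathcal A|$, namely $\tilde O(H^{11}S^3A/\epsilon^3)$. Cui, Zhang and Du [2] and Wang, Liu, Bai and Jin [16] improved it to $\tilde O(H^6S^2A/\epsilon^2)$.
- *History-dependent CCE and two-player zero-sum Nash equilibria.* V-learning needs $\tilde O(H^5SA/\epsilon^2)$ episodes [1, 6, 15].
- *Bounds involving joint actions.* Liu, Yu, Bai and Jin [11] obtain $\tilde O(H^3SA_1A_2/\epsilon^2)$ for two-player zero-sum games and $\tilde O(H^4S^2|\mathcal A|/\epsilon^2)$ in general.
- *With a simulator.* Li, Chi, Wei and Chen [9] find a Markov CCE from $\tilde O(H^4S\sum_iA_i/\epsilon^2)$ transitions. This is as much data as $\tilde O(H^3S\sum_iA_i/\epsilon^2)$ episodes.
- *Lower bound.* The best one we know of for these problems is the single-agent bound of $\Omega(H^3SA/\epsilon^2)$ episodes [5].

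**New results.**

**Theorem 1.** There is a learner that, with probability $1-\delta$, outputs a Markov $\epsilon$-CCE after
$$\tilde O\!\left(\frac{H^4S^2A}{\epsilon^2}+\frac{H^3S^3}{\epsilon}\right)$$
episodes. The first term dominates when $\epsilon\le HA/S$.

**Theorem 2.** There is an absolute constant $C$ with the following property. Suppose $H\ge12$, $A\ge400$, $N\ge CH^2S^2$, $\epsilon\le (HS)^{-10}/C$ and $S\ge C\log(A/\epsilon)$. Any learner that outputs a Markov $\epsilon$-CCE with probability at least $1/2$ in every game of these dimensions needs
$$\Omega\!\left(\frac{H^4S^2A}{\epsilon^2\log(A/\epsilon)}\right)$$
episodes. This holds even if rewards are known and deterministic and all players but one have two actions.

In the range of Theorem 2, the minimax sample complexity is therefore $\tilde\Theta(H^4S^2A/\epsilon^2)$. The next theorem shows that the second factor of $S$ requires both the Markov property and a large joint action space.

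**Theorem 3.** With probability $1-\delta$, one can learn:

- (a) a history-dependent $\epsilon$-CCE in $\tilde O(H^4SA/\epsilon^2)$ episodes;
- (b) a Markov $\epsilon$-CCE in $\tilde O(H^4SA/\epsilon^2+NH^4S^2|\mathcal A|/\epsilon)$ episodes.

Theorems 2 and 3(a) separate Markov from history-dependent equilibria by a factor $\tilde\Omega(S)$. When $A\ge H^2S^2$, our hard games have $\sum_iA_i=O(A)$. By [9], online play then needs $\tilde\Omega(HS)$ times as many transitions as a simulator. There is no such gap in the minimax rates for a single agent.

**Corollary 4.** A history-dependent $\epsilon$-Nash equilibrium of a two-player zero-sum Markov game can be learned in $\tilde O(H^4S(A_1+A_2)/\epsilon^2)$ episodes. A Markov $\epsilon$-Nash equilibrium (from $s_1$) of an unknown zero-sum networked separable Markov game with rewards in $[-N,N]$ can be learned in $\tilde O(N^4H^4S^2A/\epsilon^2+N^2H^3S^3/\epsilon)$ episodes.

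## 2. Reducing equilibrium to coverage

Let $\iota=C_0\log(2NHSA/(\epsilon\delta))$ for a large constant $C_0$. We use one concentration inequality. Suppose $X_t$ is adapted, $\lambda>0$ and $\lambda|X_t|\le1$. Then, with probability at least $1-e^{-\iota}$, for all $k$,
$$\sum_{t\le k}(X_t-\mathbb E_tX_t)\le\lambda\sum_{t\le k}\mathbb E_tX_t^2+\iota/\lambda. \tag{1}$$
Here $\mathbb E_t$ conditions on the past. This follows from $e^x\le1+x+x^2$ for $|x|\le1$ and Ville's inequality.

Each algorithm is stopped if it exceeds its episode budget. Within the budget we invoke (1) polynomially many times, so all invocations succeed with probability $1-\delta$. We work on that event.

### 2.1 Learning at one state

Consider a player with at most $A$ actions who plays at most $n$ rounds, where $1+\log n\le\iota$. In round $t$ she draws $a_t\sim p_t$ and observes a payoff $y_t\in[0,c]$, with $c\le1$ known. The payoff laws may change adaptively. Let $\mathbb E_{t,a}$ condition on the past and on $a_t=a$.

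**Lemma 5.** Let $0<\theta\le1/2$ and $B=230A\iota^2/\theta$. There is an algorithm that, after any number $k\in[n]$ of rounds, outputs $v\in[0,c]$ satisfying
$$\sum_{t\le k}\mathbb E_{t,a}\big[(y_t-v)-\theta(y_t-v)^2\big]\le0\quad\text{for all }a, \tag{2}$$
$$\sum_{t\le k}\mathbb E_t\big[(y_t-v)+\theta(y_t-v)^2\big]\ge-B. \tag{3}$$
Inside the expectations, $v$ is treated as a constant.

The algorithm is log-barrier mirror descent with centred payoffs, as in [17]. A bonus cancels the estimation error, an idea from [8, 18].

*Proof.* We may take the number of actions to be $A$. Put $\vartheta=\theta/10$ and $\eta=\vartheta/(8\iota)$. With $y_0=0$ and $\rho_0=0$, define
$$z_t=y_t-y_{t-1},\qquad \hat z_t(a)=\frac{z_t\mathbf 1\{a_t=a\}}{p_t(a)},\qquad \rho_t(a)=\max_{\tau\le t}\frac1{p_\tau(a)},$$
$$b_t=\frac{\rho_t-\rho_{t-1}}{4\eta},\qquad g_t=\hat z_t+b_t.$$
For positive vectors let $D(p,q)=\sum_a\big(p_a/q_a-1-\log(p_a/q_a)\big)$. Let $\Delta'$ be the set of distributions with all entries at least $1/(nA)$. Start from the uniform $p_1$, and let $p_{t+1}$ maximize $\eta\langle p,g_t\rangle-D(p,p_t)$ over $\Delta'$.

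*Regret.* If $b_t(a)>0$ then $p_t(a)=1/\rho_t(a)$. Hence $p_t(a)b_t(a)\le1/(4\eta)$ and $\sum_tp_t(a)b_t(a)\le(1+\log n)/(4\eta)$. In particular, $x_a=\eta p_t(a)g_t(a)$ satisfies $|x_a|\le1/2$.

For $u\in\Delta'$, first-order optimality gives
$$\eta\langle u-p_{t+1},g_t\rangle\le D(u,p_t)-D(u,p_{t+1})-D(p_{t+1},p_t).$$
Maximizing over each coordinate separately gives
$$\eta\langle p_{t+1}-p_t,g_t\rangle-D(p_{t+1},p_t)\le\sum_a\big(-x_a-\log(1-x_a)\big)\le\sum_ax_a^2\le2\eta^2z_t^2+\tfrac\eta2\langle p_t,b_t\rangle.$$
Add these inequalities and sum over $t$. Since $\langle p_t,\hat z_t\rangle=z_t$ and $D(u,p_1)\le A\log n$, we obtain
$$\sum_t\langle u,g_t\rangle\le\sum_t(z_t+\vartheta z_t^2)+16A\iota^2/\vartheta. \tag{4}$$

*Estimation.* For each action $a$ and each power of two $1\le R\le2nA$, apply (1) to $-\mathbf 1\{\rho_t(a)\le R\}\hat z_t(a)$ with $\lambda=\vartheta/R$. Now choose $R\in[\rho_k(a),2\rho_k(a))$. Then $R\iota/\vartheta\le\rho_k(a)/(4\eta)=\sum_tb_t(a)$, so
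$$\sum_t\mathbb E_{t,a}[z_t-\vartheta z_t^2]\le\sum_tg_t(a).$$
Average this inequality over the distribution $u=(1-1/n)e_a+\mathbf 1/(nA)$, which changes its left side by at most $3$. By (4),
$$\sum_t\mathbb E_{t,a}[z_t-\vartheta z_t^2]\le\sum_t(z_t+\vartheta z_t^2)+19A\iota^2/\vartheta.$$

*The output.* For $v\in[0,1]$, write $w_t=y_t-v$. Then $z_t=w_t-w_{t-1}$ and $z_t^2\le2w_t^2+2w_{t-1}^2$. Therefore, for every $v$,
$$\sum_t\mathbb E_{t,a}[w_t-2\vartheta w_t^2]\le f(v):=\sum_t(w_t+6\vartheta w_t^2)+20A\iota^2/\vartheta.$$
Output the least $v\in\{0,c/n,\dots,c\}$ with $f(v)\le0$, or $v=c$ if there is none. Then (2) holds, in the second case because $y_t\le c$.

Since $f(0)>0$ and $f$ is $2k$-Lipschitz, $f(v)\ge-2$ in both cases. For each grid point, (1) with $\lambda=\vartheta$ gives
$$\sum_t(w_t+6\vartheta w_t^2)\le\sum_t\mathbb E_t[w_t+10\vartheta w_t^2]+\iota/\vartheta.$$
Together with $f(v)\ge-2$, this proves (3). ∎

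### 2.2 Summing over the horizon

The quadratic terms in (2) and (3) cost only $\theta$ over a whole episode. This is a form of the law of total variance, used for games with a simulator in [9].

**Lemma 6.** Let $M_1,\dots,M_{H+1}\in[0,1]$ be adapted to $(\mathcal F_h)$. Let $\Delta_h=M_{h+1}-M_h$ and $0<\theta\le1/2$.

1. If $\mathbb E[\Delta_h-\theta\Delta_h^2\mid\mathcal F_h]\le0$ for all $h$, then $\mathbb EM_{H+1}\le\mathbb EM_1+\theta$.
2. If $\mathbb E[\Delta_h+\theta\Delta_h^2\mid\mathcal F_h]\ge-\beta_h$ for adapted $\beta_h\in[0,\infty]$, then $\mathbb EM_{H+1}\ge\mathbb EM_1-\theta-2\,\mathbb E\min\{1,\sum_h\beta_h\}$.

*Proof.* In part 1, $M_h-\theta M_h^2$ has increments $(1-2\theta M_h)\Delta_h-\theta\Delta_h^2$. Since $1-2\theta M_h\in[0,1]$, it is a supermartingale, and the claim follows.

In part 2, the process $Y_h=M_h+\theta(1-M_h)^2\in[0,1]$ likewise has conditional drift at least $-\beta_h$. Let $\tau$ be the first $h$ with $\beta_1+\dots+\beta_h>1$, or $H+1$ if there is none. Then
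$$\mathbb EY_{H+1}\ge\mathbb EY_1-\mathbb E\sum_{h<\tau}\beta_h-\Pr(\tau\le H).$$
Each subtracted term is at most $\mathbb E\min\{1,\sum_h\beta_h\}$. ∎

From now on $\theta=\epsilon/(4H)$, so $B=\tilde O(HA/\epsilon)$. Put $c_h=(H-h+1)/H$ and $v_{i,H+1}=0$.

To **solve step $h$**, given functions $v_{i,h+1}:\mathcal S\to[0,c_{h+1}]$, play $n$ episodes that follow some *roll-in* policy until step $h$. At each state $s$, every player $i$ runs a fresh copy of Lemma 5 with payoff $r_{h,i}/H+v_{i,h+1}(s_{h+1})$ and $c=c_h$. Record:

- the number of visits $k_h(s)$;
- the outputs $v_{i,h}(s)$;
- the average $\pi_h(s)$ of the product distributions played at these visits.

If $k_h(s)=0$, set $v_{i,h}(s)=c_h$ and choose $\pi_h(s)$ arbitrarily.

**Lemma 7.** Suppose every step $h$ was last solved using the final $v_{i,h+1}$, and
$$\mathbb E_\pi\min\Big\{1,\sum_hB/k_h(s_h)\Big\}\le\theta. \tag{5}$$
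Then $\pi$ is a Markov $\epsilon$-CCE.

*Proof.* Fix $i$ and let $M_h=\sum_{j<h}r_{j,i}/H+v_{i,h}(s_h)$. By (2), part 1 of Lemma 6 applies under any deviation of player $i$. By (3), part 2 applies under $\pi$, with $\beta_h=B/k_h(s_h)$. The total reward is $HM_{H+1}$, so the gain from deviating is at most $4H\theta=\epsilon$. ∎

### 2.3 Two sampling estimates

Suppose a roll-in has state law $d$, and let $x$ be a positive vector with $x\le d+1/n$. Let $k(s)$ count the visits to $s$ in $n$ episodes. By (1) with $\lambda=1/2$, we have $nx(s)\le2k(s)+5\iota$. Hence
$$\min\{1,B'/k(s)\}\le\frac{7B'}{nx(s)}\qquad\text{for every }B'\ge\iota. \tag{6}$$

Suppose each of these episodes then samples from a transition matrix $P$. Fix $\alpha\in(0,1]$ and put $\lambda=\alpha/3$. By (1), the empirical frequency $f$ of an entry $p$ of row $s$ satisfies $|f-p|\le\lambda p+\iota/(\lambda k(s))$. Define
$$\hat p=\frac{(f-\iota/(\lambda k(s)))_+}{1+\lambda},$$
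with $\hat p=0$ if $k(s)=0$. Then $\hat p\le p\le(1+\alpha)\hat p+9\iota/(\alpha k(s))$. By (6), the resulting matrix satisfies $\hat P\le P$ and
$$P\xi\le(1+\alpha)\hat P\xi+\frac{63S\iota}{\alpha nx}\qquad\text{for all }\xi:\mathcal S\to[0,1]. \tag{7}$$
Inequalities and reciprocals of vectors are entrywise.

## 3. The upper bound: proof of Theorem 1

Condition (5) is circular. The roll-ins must cover the states visited by $\pi$, but $\pi$ depends on the roll-ins. The algorithms of [2, 4, 16] repeat the whole backward pass when coverage changes. We repeat only a dyadic interval $I$ of steps. Each repetition is paid for by a gain of $\tilde\Omega(|I|)$ in a potential whose range is $\tilde O(HS)$.

Pad the horizon so that $H\ge2$ is a power of two. Put $\Lambda=1+\log_2H$, $\alpha=1/\Lambda$, and
$$n=\big\lceil e^2(7B+63S\iota\Lambda^2)H\Lambda S/\theta\big\rceil,\qquad \zeta=1/(nS\Lambda).$$

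### Roll-ins

A dyadic interval $I\subseteq[H]$ with $|I|\ge2$ has an earlier half $I^-$ and a later half $I^+$. Let $g=g(I)$ be its first step and $m=m(I)$ the first step of $I^+$.

For each such $I$ we keep a nonnegative $S\times S$ matrix $Q_I$ and a policy $\sigma_I$ for the steps in $I^-$. This policy is a mixture of Markov policies, with weights depending on $s_g$. We maintain the invariant that its true transition matrix from step $g$ to step $m$ is at least $Q_I$. Initially $Q_I=0$ and $\sigma_I$ is arbitrary.

The current matrices define positive row vectors
$$x_1=e_{s_1}+\zeta\mathbf 1,\qquad x_{m(I)}=x_{g(I)}Q_I+\zeta\mathbf 1.$$
Each $h\ge2$ equals $m(I)$ for exactly one $I$. Following the links $m(I)\mapsto g(I)$ from $h$ reaches $1$ in at most $\Lambda-1$ moves, and uses $I$ exactly when $h\in I^+$.

The roll-in to step $h$ concatenates the corresponding policies $\sigma_I$. Its state law $d_h$ satisfies
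$$\zeta\le x_h\le d_h+\Lambda S\zeta=d_h+1/n\le2.$$
So (6) and (7) apply with $x=x_h$.

### The potential

For a positive vector $x$, let $\ell(x)=\sum_s\log x(s)$. Define $F_{\{h\}}=\ell$ and, for $|I|\ge2$,
$$G_I(y)=F_{I^+}(y)+|I|\,\ell(y),\qquad F_I(x)=F_{I^-}(x)+G_I(xQ_I+\zeta\mathbf 1).$$
The function $F_I$ is a positively weighted sum of logarithms of affine functions with nonnegative coefficients. Its total weight is $|I|(1+\log_2|I|)S$, and it includes the terms of $\ell(x)$. Hence $F_I$ is concave, and
$$\nabla F_I(x)\ge1/x,\qquad \langle x,\nabla F_I(x)\rangle\le|I|\Lambda S, \tag{8}$$
$$y'\le(1+\alpha)y\ \Longrightarrow\ \nabla F_I(y)\le(1+\alpha)\nabla F_I(y'). \tag{9}$$

### The algorithm

Run $\mathrm{Solve}([H])$ and output $\pi$. If $I=\{h\}$, then $\mathrm{Solve}(I)$ solves step $h$ with the current roll-in. Otherwise it runs the following loop.

1. Call $\mathrm{Solve}(I^+)$ and then $\mathrm{Solve}(I^-)$.
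2. Let $P$ be the transition matrix of the current $\pi$ from step $g$ to step $m$. Play $n$ episodes that roll in to $g$ and then follow $\pi$, and form $\hat P$ as in (7).
3. Let $y=x_m$. Consider all matrices $Q$ in which each row is a convex combination of the corresponding rows of $Q_I$ and $\hat P$. Replace $Q_I$ by one that maximizes $G_I(x_gQ+\zeta\mathbf 1)$. Mix $\sigma_I$ and $\pi$ with the same weights. Let $y'$ be the new $x_m$.
4. If $y'\le(1+\alpha)y$, return. Otherwise *restart* from line 1.

Line 3 preserves the invariant because $\hat P\le P$. A call on $I$ changes only the matrices of subintervals of $I$ and the solutions of steps in $I$. In particular, it does not change $x_g$. By line 1, the last solution of step $h$ follows the last solution of step $h+1$, as Lemma 7 requires.

### Coverage

Define
$$\xi_I(s)=\mathbb E_\pi\Big[\min\Big\{1,\sum_{h\in I}B/k_h(s_h)\Big\}\ \Big|\ s_g=s\Big].$$

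**Lemma 8.** When $\mathrm{Solve}(I)$ returns and $|I|=2^j$, we have $\xi_I\le\Gamma_j\nabla F_I(x_g)$, where
$$\Gamma_0=7B/n,\qquad \Gamma_j=(1+\alpha)^2\Gamma_{j-1}+63S\iota/(\alpha n).$$

*Proof.* For $j=0$ this is (6). For $j\ge1$, consider the last pass through the loop and put $u=\nabla G_I(y')$. The induction hypothesis, the test in line 4 and (9) give
$$\xi_{I^+}\le\Gamma_{j-1}\nabla F_{I^+}(y)\le(1+\alpha)\Gamma_{j-1}u.$$
Since $x_g>0$, first-order optimality in each row gives $\hat Pu\le Q_Iu$ for the new $Q_I$. Using (7),
$$\xi_I\le\xi_{I^-}+P\xi_{I^+}\le\Gamma_{j-1}\nabla F_{I^-}(x_g)+(1+\alpha)^2\Gamma_{j-1}Q_Iu+\frac{63S\iota}{\alpha nx_g}.$$
Finally, $\nabla F_I(x_g)=\nabla F_{I^-}(x_g)+Q_Iu\ge1/x_g$. ∎

For $I=[H]$, the constant in Lemma 8 is at most $e^2(7B+63S\iota\Lambda^2)/n$. Since $x_1(s_1)\ge1$, (8) bounds the $s_1$-entry of $\nabla F_{[H]}(x_1)$ by $H\Lambda S$. Thus $\xi_{[H]}(s_1)\le\theta$, and Lemma 7 shows that the output is a Markov $\epsilon$-CCE.

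### Number of episodes

Let $\Phi=F_{[H]}(x_1)$. This is a weighted sum of the $\ell(x_h)$ with total weight $H\Lambda$. It therefore stays in an interval of length $H\Lambda S\log(2/\zeta)$.

Only line 3 changes $\Phi$, and it adds $G_I(y')-G_I(y)$. Optimality gives $\langle\nabla G_I(y'),y-y'\rangle\le0$. With the concavity of $F_{I^+}$, this yields
$$G_I(y')-G_I(y)\ge|I|\,D(y,y')\ge0.$$
At a restart, some ratio $t=y(s)/y'(s)$ is below $1/(1+\alpha)$. Then $D(y,y')\ge t-1-\log t\ge(1-t)^2/2\ge\alpha^2/8$. Consequently
$$\sum_{\text{restarts}}|I|\le8H\Lambda^3S\log(2/\zeta).$$

By induction on the recursion, the number of singleton calls is $H+\sum_{\text{restarts}}|I|$. Line 2 is executed at most as often. Each of these operations takes $n$ episodes, so the total is
$$\tilde O(HSn)=\tilde O(H^4S^2A/\epsilon^2+H^3S^3/\epsilon).\qquad∎$$

The matrices $Q_I$ depend only on observed states. The algorithm can therefore be run with shared randomness, without any player seeing another's actions or rewards.

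## 4. The lower bound: proof of Theorem 2

One player, the *searcher*, looks for slightly better actions in a sequence of *rooms*. The other players, the *readers*, have incentives to report what she does at later steps. Their report determines which of her actions is better now. This forces the learner to solve the rooms one at a time, which costs a factor $H$.

Solving the rooms opens a corridor to a *vault* that was previously almost unreachable. The searcher must then play well in the vault. Because her policy is Markov, this changes the reports in every room, and the learner must start again. There are $\tilde\Omega(S)$ vaults.

Using binary players as comparators is familiar from PPAD-hardness reductions [3]. Notation in this section is local to it.

### 4.1 The games

Let $w=\lceil C_1\log(A/\epsilon)\rceil$ for a large constant $C_1$, and take $C$ large in terms of $C_1$. Set
$$J=\lfloor S/(4w)\rfloor,\quad n=Jw,\quad L=\lfloor H/12\rfloor,\quad T=JL,\quad M=1200T,\quad R=\lfloor H/2\rfloor.$$
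We may assume that $400$ divides $A$, since additional actions can be copies of an existing one. The *colour* $\chi(a)$ of a searcher action is $a\bmod400$.

**States.**

- Step $1$ is the *gate*.
- Step $\ell+1$ contains room $\ell$, for $\ell\in[4L]$. A room consists of $n$ states, called *cells*.
- Step $4L+2$ contains $J$ vaults of $w$ cells each.
- For each $j\in[J]$, *corridor* $j$ uses one state per step and leads to a uniformly random cell of vault $j$.
- There are three absorbing states: *win*, *draw* and *lose*.

Each step uses at most $n+J+3\le S$ states.

**Readers.** There is a reader $(z,k,i)$ for every cell $z$, colour $k$ and $i\in[M]$. Her action is a bit. The number of readers is $N_0=O(H^2S^2)$, and any remaining players are dummies. Put
$$q=\frac1{100H},\qquad \kappa=\frac1{100N_0HM},\qquad \omega=\frac q{20JT},\qquad \gamma=\frac{10^5\epsilon}R.$$
The assumption on $\epsilon$ ensures that $\gamma\le10^{-4}$ and
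$$\epsilon\le\frac{\kappa\omega}{800n^2MN_0}, \tag{10}$$
since the right side is $\Omega(H^{-9}S^{-10})$.

A *table* is an array $p(z,k)\in[0,1]$ with $\sum_kp(z,k)\le2$ for every cell $z$. The readers' joint action $b$ defines the table
$$p_b(z,k)=\frac1M\sum_ib_{z,k,i},$$
except that any row whose sum exceeds $2$ is replaced by zero.

**Puzzles.** Room $\ell$ has a puzzle $(\ell,c)$ of *value* $\min\{c+1,T\}$ for each $c\in\{0,\dots,T\}$. Vault $j$ has one puzzle, of value $jL$. Each puzzle $u$ has a *secret* $x_u$, which assigns a searcher action to every cell of its room or vault. The secrets are the only unknown part of the game.

The *score* $\mu_u(p)$ of a table is the average of $p(z,\chi(x_u(z)))$ over those cells. A table *cracks* $u$ if $\mu_u(p)>1/25$.

Let $\phi(\mu)=\min\{1,(25\mu-1)_+\}$, and define
$$\lambda_\ell(p)=\max_{u\in U_\ell}\ \mathrm{value}(u)\,\phi(\mu_u(p)).$$
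For $\ell\ge1$, the set $U_\ell$ consists of the puzzles of all rooms after $\ell$ and of all vaults. The set $U_0$ consists of all room puzzles. Each $\lambda_\ell$ is $25T$-Lipschitz in the sup norm. The *level* $c_\ell(b)$ is $\lambda_\ell(p_b)$ rounded to the nearest integer.

**Transitions.** A *test of $u$* at cell $z$ is a *hit* if the searcher plays $x_u(z)$. It leads to win with probability $1/2+\gamma\mathbf 1\{\text{hit}\}$ and to lose otherwise. Let $\tau(b)$ be $\kappa$ times the number of zero bits in $b$. At each state, the listed alternatives are disjoint.

- *At the gate:* with probability $1/2$, enter corridor $\lfloor c_0(b)/L\rfloor$, or go to draw if this index is $0$. With probability $\tau(b)$, go to draw. Otherwise *advance* to a uniform cell of room 1.
- *In room $\ell$:* with probability $q$, test puzzle $(\ell,c_\ell(b))$. With probability $\tau(b)$, go to draw. Otherwise advance to a uniform cell of the next room. Advancing from the last room leads to a uniform vault cell with probability $\omega$, and to draw otherwise.
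- *In a vault:* test its puzzle.

**Rewards.** Play is absorbed before the last $R$ steps. In each of those steps the searcher receives $1$, $1/2$ or $0$ in win, draw or lose respectively.

For $y$ the gate or a room cell, let $W(y,z)$ be the probability of reaching $z$ after advancing from $y$, computed with $\kappa=0$. It depends on neither actions nor secrets. It is at least $\omega/(2n)$ if $z$ is at a later step than $y$, and zero otherwise.

Reader $(z,k,i)$ receives $1$ when the searcher plays colour $k$ at $z$. She also receives a side payment $\kappa W(y,z)\,i/M$ when she plays $0$ at such a state $y$. There are no other rewards.

Under any play, each room is reached with probability between $0.49$ and $0.5$.

### 4.2 Every Markov equilibrium cracks a top puzzle

For a Markov policy $\pi$, let $p_\pi(z,k)$ be the probability that the searcher plays colour $k$ at $z$.

**Lemma 9.** If $\pi$ is a Markov $\epsilon$-CCE, then $p_\pi$ cracks a puzzle of value $T$.

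*Proof.* Write $m_\ell=\lfloor\lambda_\ell(p_\pi)\rfloor$.

*Step 1: the reports are accurate.* Fix a reader $(z,k,i)$, and let $y$ be the gate or a room cell. Let $V(y)$ be her expected future reward under $\pi$ after advancing from $y$. Whatever the others play at $y$, changing her bit from $0$ to $1$ changes her action value under $\pi$ by exactly
$$\kappa\big(V(y)-W(y,z)\,i/M\big).$$
Indeed, test outcomes do not matter to her. If $z$ is a room cell, the choice of corridor does not matter to her either. If $z$ is a vault cell, her bit does not affect that choice. At all other states her bit has no effect.

Suppose $z$ is later than $y$. The probabilities $\tau(b)$ reduce the chance of reaching $z$ by a relative amount of at most $2\kappa N_0H$. Later side payments total at most $2\kappa HW(y,z)$. Hence
$$|V(y)/W(y,z)-p_\pi(z,k)|\le1/M.$$
Call her bit *wrong* if it is $0$ while $i/M\le p_\pi(z,k)-2/M$, or $1$ while $i/M\ge p_\pi(z,k)+2/M$. A wrong bit costs her at least $\kappa\omega/(2nM)$ in action value.

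Let her deviate by always playing a bit of largest action value. By the performance-difference identity, her gain is a sum of nonnegative terms, one per state. The deviation reaches $y$ with probability at least $1/(4n)$, so
$$\epsilon\ge\frac1{4n}\cdot\frac{\kappa\omega}{2nM}\cdot\Pr\nolimits_{\pi(y)}(\text{her bit is wrong}).$$
By (10), with probability at least $0.99$ under $\pi(y)$, no reader of a later cell is wrong.

In that case, the bit averages at later cells are within $3/M$ of $p_\pi$. Their row sums are at most $1+1200/M\le2$, so these rows are not replaced by zero. Therefore $|\lambda_\ell(p_b)-\lambda_\ell(p_\pi)|\le75T/M<1/2$. We conclude that, at the gate ($\ell=0$) and at every cell of room $\ell$,
$$\Pr\big(c_\ell(b)\in\{m_\ell,m_\ell+1\}\big)\ge0.99. \tag{11}$$

*Step 2: the searcher hits often.* Let $d_\ell$ and $d'_j$ be the probabilities of reaching room $\ell$ and vault $j$. The searcher cannot affect them. Let $f_\ell$ and $f'_j$ be her hit probabilities in a test there, averaged over cells. Her value is
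$$R/2+R\gamma\Big(q\sum_\ell d_\ell f_\ell+\sum_jd'_jf'_j\Big).$$
By (11), she has a deviation that hits with probability at least $0.495$ in every room cell and always hits in the vaults. Hence
$$q\sum_\ell d_\ell(0.495-f_\ell)+\sum_jd'_j(1-f'_j)\le10^{-5}.$$
Also, $8\cdot10^{-4}\le q\sum_\ell d_\ell\le0.005$, because $H/24\le L\le H/12$. It follows that the mean of the $f_\ell$ exceeds $0.4$, and that
$$\sum_jd'_j(1-f'_j)\le0.01. \tag{12}$$
In particular, at least $L$ of the $4L$ rooms have $f_\ell\ge0.2$. Call these rooms *good*.

*Step 3: the levels reach $T$.* In a good room $\ell$, (11) gives some $c\ge m_\ell$ for which puzzle $(\ell,c)$ has score at least $(0.2-0.01)/2>2/25$ under $p_\pi$. Thus $m_{\ell'}\ge\min\{m_\ell+1,T\}$ for all $0\le\ell'<\ell$. Moreover, $m_\ell\ge m_{4L}$ for all $\ell\ge1$. Going backward through the good rooms gives
$$m_0\ge\min\{m_{4L}+L,\ T\}\ge L. \tag{13}$$

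At the gate, some level $c\ge m_0$ has probability at least $0.495$. So vault $j=\lfloor c/L\rfloor\ge1$ has $d'_j\ge0.24$, and (12) gives $f'_j\ge0.9$. Therefore $m_{4L}\ge jL>m_0-L$. Together with (13), this forces $m_0=T$. ∎

### 4.3 Cracking a puzzle takes many attempts

Draw all entries of all secrets independently and uniformly. Fix the learner's internal randomness, and let it play $K$ episodes. It *submits* at most $KH+1$ tables: the table $p_b$ at each step, and finally $p_\pi$.

An *attempt* at $(\ell,c)$ is a visit to room $\ell$ with level $c$. An attempt at a vault puzzle is a visit to that vault.

Let $(n_u,q_u)=(n,q)$ for room puzzles and $(w,1)$ for vault puzzles. With $\beta=10^{-3}$, define
$$k_u=\lfloor\beta^2/(2q_u\gamma^2)\rfloor\ge1,\qquad E_u=\beta n_uAk_u.$$

**Lemma 10.** The probability that some table cracks $u$ when at most $E_u$ attempts at $u$ have been completed is at most $(KH+2)e^{-w/50}$.

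*Proof.* Delete $u$ from the sets $U_\ell$. This does not change the run up to and including the submission of the first table that cracks $u$. We may therefore work in the modified game, where $x_u$ affects only the outcomes of attempts at $u$.

An attempt has three possible outcomes: win, lose, or no test. For each pair $(z,a)$ of a cell and an action, prepare two streams of independent outcomes, one fair and one with bias $\gamma$. Attempts at $(z,a)$ read the biased stream if $x_u(z)=a$, and the fair stream otherwise.

The KL divergence per outcome is at most $4q_u\gamma^2$. By Pinsker's inequality, the streams can be coupled so that their first $k_u$ entries differ with probability at most $\beta$. Do this independently for each pair, and call a pair *leaky* if they differ. By a Chernoff bound, there are at most $2\beta n_uA$ leaky pairs, except with probability $e^{-\beta n_uA/3}\le e^{-w/50}$.

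Condition on all randomness other than $x_u$, with this bound satisfied. Stop the run just before it completes more than $E_u$ attempts at $u$. The stopped run can be computed by a deterministic decision tree with questions "is $x_u(z)=a$?". It needs to ask only about leaky pairs and pairs attempted more than $k_u$ times. Its depth is therefore at most $d=3\beta n_uA$.

Fix $t$, and let $p$ be the $t$-th submitted table, or zero if there is none. It is determined by the leaf. There are at most $d^j/j!$ leaves with $j$ positive answers, and each such leaf fixes $j$ entries of $x_u$. Drop the constraints from negative answers and use $\sum_kp(z,k)\le2$. This gives
$$\mathbb E\big[\mathbf 1_{\text{leaf}}\,e^{n_u\mu_u(p)}\big]\le(e/A)^j\big(1+(e-1)/200\big)^{n_u}.$$
Summing over leaves,
$$\mathbb E\,e^{n_u\mu_u(p)}\le\exp\big(3e\beta n_u+(e-1)n_u/200\big)\le e^{n_u/50}.$$
Markov's inequality gives $\Pr(\mu_u(p)>1/25)\le e^{-n_u/50}\le e^{-w/50}$. A union bound over $t$ completes the proof. ∎

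### 4.4 Completing the proof

Write $E_{\rm room}$ and $E_{\rm vault}$ for the two values of $E_u$, and suppose $K<TE_{\rm room}/2$. The following events each have probability at least $0.9$.

1. No puzzle $u$ is cracked before more than $E_u$ attempts at it are completed. This follows from Lemma 10 for large $C_1$, because $KH$ and the number of puzzles are polynomial in $A/\epsilon$.
2. At most $E_{\rm vault}$ episodes enter a vault from the last room. Indeed, $E_{\rm room}\le(2J/q)E_{\rm vault}$, so the expected number is at most $\omega K\le E_{\rm vault}/10$.

Assume both events hold. Define the *progress* as the largest value of a puzzle cracked so far, initially $0$. Every level played is at most the progress just after the corresponding table is submitted.

Suppose a table raises the progress from $P$ to $P'>P$ by cracking a puzzle $u$ of value $P'$. More than $E_u$ attempts at $u$ were made earlier.

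If $u$ were the puzzle of vault $j$, one of those attempts would have come through corridor $j$. Some earlier level would then be at least $jL=P'$, which is impossible.

So $u=(\ell,c)$, with $c\le P<c+1$. Hence $c=P$ and $P'=P+1$. All the earlier attempts at $u$ were made while the progress was exactly $P$, and they took place in distinct episodes.

Thus progress rises one unit at a time, and each completed period of constant progress meets more than $E_{\rm room}$ episodes. Consecutive periods share at most one episode. Reaching progress $T$ therefore takes at least $T(E_{\rm room}-1)>K$ episodes. By Lemma 9, the output is not a Markov $\epsilon$-CCE.

The learner fails with probability at least $0.8$ on average over the secrets, and so also for some fixed secrets. Finally,
$$TE_{\rm room}=\Omega\!\left(\frac{SH}w\cdot SA\cdot\frac{H^3}{\epsilon^2}\right)=\Omega\!\left(\frac{H^4S^2A}{\epsilon^2\log(A/\epsilon)}\right).\qquad∎$$

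## 5. Proofs of Theorem 3 and Corollary 4

We return to the notation of Sections 2 and 3.

### Theorem 3(a)

We insert Lemma 5 into stage-based V-learning [13] and use the certified policies of [1].

Play $K$ episodes. For each $(h,s)$, split the visits into consecutive blocks of lengths
$$k_1=\lceil4H^2\iota\rceil,\qquad k_{j+1}=\lfloor(1+1/H)k_j\rfloor.$$
There are $O(H\log K)$ blocks for each $(h,s)$. Let $\mathcal B_h^t(s)$ be the set of episodes in the last block completed before episode $t$.

In each block, every player runs a fresh copy of Lemma 5, with $n=K$. Her payoff in episode $t$ is $r_{h,i}/H+v^t_{i,h+1}(s_{h+1})$. Here $v^t_{i,h}(s)$ is her output from block $\mathcal B^t_h(s)$, or $c_h$ if no block is complete.

The output policy first draws $t_0$ uniformly from $[K]$. At step $h$, it draws $t_h$ uniformly from $\mathcal B_h^{t_{h-1}}(s_h)$. It then plays the product distribution used at step $h$ of episode $t_h$. If the block is missing, it plays arbitrarily and sets $t_h=1$.

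Apply the proof of Lemma 7 with $M_h=\sum_{j<h}r_{j,i}/H+v_{i,h}^{t_{h-1}}(s_h)$. It shows that it suffices to prove
$$\mathbb E_\pi\min\Big\{1,\sum_hB/|\mathcal B_h^{t_{h-1}}(s_h)|\Big\}\le\theta. \tag{14}$$

Let $p_h^t$ be the law of the step-$h$ state of training episode $t$, conditional on the training history up to that episode's step-$(h-1)$ state. Set $p_1^t=e_{s_1}$. If no block has been missing and $t_{h-1}=t$, the output policy's state $s_h$ also has law $p_h^t$.

By (1) with $\lambda=1/(2H)$, every interval $\mathcal T$ of episodes satisfies
$$\sum_{t\in\mathcal T}p_h^t(s)\le(1+1/H)\,\#\{\text{visits to }(h,s)\text{ in }\mathcal T\}+4H\iota.$$
The episodes $t$ for which $\mathcal B_h^t(s)$ is block $j$ form an interval containing at most $k_{j+1}$ visits. Over that interval, the sum is at most $(1+2/H)k_{j+1}\le e^{3/H}k_j$. Over the episodes with a missing block, it is at most $3k_1$.

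Let $q_h$ be the maximum over $t$ of the probability that $t_h=t$ and no block has been missing. The probability of using block $j$ at $(h,s)$ is at most $q_{h-1}e^{3/H}k_j$. Each episode lies in only one block at step $h$, so $q_h\le e^{3/H}q_{h-1}$. Hence $q_h\le e^{3h/H}/K$.

Each block therefore contributes $O(B/K)$ to (14), and the first missing block occurs at $(h,s)$ with probability $O(k_1/K)$. The left side of (14) is
$$O\big(HS(HB\log K+H^2\iota)/K\big).$$
This is at most $\theta$ for $K=\tilde O(H^4SA/\epsilon^2)$. ∎

### Theorem 3(b)

We first explore all joint actions, using a logarithmic design as in [10]. In this phase, replace $\iota$ by $\iota'=\iota+\log|\mathcal A|$. Let $n,n'$ be batch sizes chosen below, and let $\zeta=1/\max\{n,n'\}$.

Proceed forward in $h$. Suppose lower estimates $\hat P_j\le P_j$ are available for all $j<h$ and all joint actions. For a Markov policy $\sigma$, let $\hat d_h^\sigma$ be its sub-probability state law under these estimates.

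Let $\bar d_h$ maximize $\ell(d+\zeta\mathbf 1)$ over the convex hull of the $\hat d_h^\sigma$, and put $x_h=\bar d_h+\zeta\mathbf 1$. First-order optimality gives
$$\langle\hat d_h^\sigma,1/x_h\rangle\le\langle\bar d_h,1/x_h\rangle\le S\qquad\text{for all }\sigma.$$
Use the corresponding mixture as the roll-in to step $h$. Its true state law is at least $\bar d_h$. For each joint action, play $n'$ episodes with this roll-in followed by that action, and form $\hat P_h$ with $\alpha=1/H$.

Then solve steps $H,\dots,1$ once each, using these roll-ins and $n$ episodes per step. Let $\xi_h=\xi_{\{h,\dots,H\}}$, $\xi_{H+1}=0$ and $\Gamma=7B/n+63HS\iota'/n'$. By (6) and (7),
$$\xi_h\le\Gamma/x_h+(1+1/H)\hat P_h^\pi\xi_{h+1}.$$
Unrolling gives $\xi_1(s_1)\le eHS\Gamma$. Thus (5) holds with $n=\tilde O(H^3SA/\epsilon^2)$ and $n'=\tilde O(NH^3S^2/\epsilon)$. The total number of episodes is $Hn+H|\mathcal A|n'$. ∎

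### Corollary 4

In a two-player zero-sum game, let each player run a private copy of the policy from Theorem 3(a). Each then guarantees her value under the CCE up to $\epsilon$. The pair is therefore a $2\epsilon$-Nash equilibrium.

For networked separable games we use the equilibrium collapse of [7, 14]. Mean rewards are sums of pairwise terms, and transitions are sums of terms that each involve at most one player's action. Hence a player's best-response value against a Markov policy $\pi$ depends only on the other players' individual marginals.

Let $\bar\pi$ be the product of the marginals of $\pi$. Values sum to zero under every policy, so the players' best-response gains have the same sum under $\bar\pi$ as under $\pi$. Under $\bar\pi$, each gain is nonnegative. A Markov $(\epsilon/N)$-CCE therefore yields an $\epsilon$-Nash equilibrium. Rescale the rewards to $[0,1]$ and apply Theorem 1 with accuracy $\epsilon/(2N^2)$. ∎

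## 6. What remains open

Theorem 2 uses general-sum games with polynomially many players. It does not apply to zero-sum games or to history-dependent equilibria. For two-player zero-sum games and for history-dependent CCE, a factor $H$ remains between our upper bound and the single-agent lower bound. Our guarantees concern the output policy, so last-iterate convergence of the policies actually played is a separate question.
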